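\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\F}{\mathscr{F}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\simplex}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[MLE for continuous time HMM: a short proof]
{Maximum likelihood for continuous time Hidden Markov Models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P.~Chigansky proved that the Maximum Likelihood Estimator (MLE) of a parameter in the transition rates of a Markov chain, hidden in white noise, is consistent and asymptotically normal and that its moments converge, all uniformly on compacts. This paper gives a short self-contained proof. The main observation is that the Hellinger affinity of the model is dominated by a submultiplicative function of time, so that a weak law of large numbers already forces Gaussian tails for the estimation error.
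\end{abstract}
\maketitle

\section{Introduction}

\subsection{The setting and the main result}
Let $S=(S_t)_{t\ge0}$ be a Markov chain on $\{a_1,\dots,a_d\}$, $d\ge2$, with initial law $\nu$ and generator $\Lambda(\theta)=(\lambda_{ij}(\theta))$. The unknown parameter $\theta$ belongs to a bounded open set $\varTheta\subset\Real$. One observes
$$
X_t=\int_0^t h(S_r)\,dr+B_t,\qquad 0\le t\le T,
$$
where the Brownian motion $B$ is independent of $S$ and $h$ is a known real function, identified with the vector of its values $h_i=h(a_i)$.

Write $\P_\theta$ for the law of $(S,X)$ and $\F^X_t$ for the filtration generated by $X$. The \emph{filter} $\pi^\theta_t$ is the vector of the probabilities $\P_\theta(S_t=a_i\,|\,\F^X_t)$, and we put $m^\theta_t:=h^*\pi^\theta_t$. The observed path has the density
\begin{equation}\label{lik}
L_T(\theta)=\exp\Big\{\int_0^T m^\theta_t\,dX_t-\frac12\int_0^T(m^\theta_t)^2dt\Big\}
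\end{equation}
relative to the Wiener measure. The MLE $\hat\theta_T$ is any measurable maximizer of $L_T$ over the closure $\bar\varTheta$.

Let $\theta_0$ denote the true parameter. Two quantities enter the assumptions:
$$
g(\theta_0,\theta):=\int(h^*\mu'-h^*\mu)^2\,\M(d\mu,d\mu'),\qquad
I(\theta_0):=\lim_{T\to\infty}\frac1T\int_0^T(\dot m^{\theta_0}_t)^2dt .
$$
Here $\M$ is the invariant law of the Markov process $(\pi^{\theta_0}_t,\pi^\theta_t)$ under $\P_{\theta_0}$, a dot means differentiation in $\theta$, and the limit is taken in $\P_{\theta_0}$-probability. Lemmas \ref{lem-erg} and \ref{lem-lln} show that both are well defined under condition (a-1) below.

\begin{thm}[cf.\ Theorem 1.1 in \cite{Ch}]\label{thm}
Suppose that
\begin{enumerate}
\item[(a-1)] the rates $\lambda_{ij}$, $i\ne j$, are positive and of class $C^2$ on $\bar\varTheta$;
\item[(a-2)] for each compact $\K\subset\varTheta$ and each $r>0$,
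$$
\inf\big\{g(\theta_0,\theta):\ \theta_0\in\K,\ \theta\in\varTheta,\ |\theta-\theta_0|\ge r\big\}>0;
$$
\item[(a-3)] $I(\theta_0)>0$ for each $\theta_0\in\varTheta$.
\end{enumerate}
Let $\K\subset\varTheta$ be compact and let $\xi_{\theta_0}$ have the law $N(0,1/I(\theta_0))$. Then for some $b>0$
\begin{equation}\label{tail}
\sup_{T>0}\,\sup_{\theta_0\in\K}\E_{\theta_0}\exp\big\{bT(\hat\theta_T-\theta_0)^2\big\}<\infty,
\end{equation}
and for every continuous $f$ of at most polynomial growth
\begin{equation}\label{conv}
\lim_{T\to\infty}\sup_{\theta_0\in\K}
\Big|\E_{\theta_0}f\big(\sqrt T(\hat\theta_T-\theta_0)\big)-\E f(\xi_{\theta_0})\Big|=0 .
\end{equation}
\end{thm}

\begin{rem}
This contains the three assertions of \cite{Ch}. Uniform consistency follows from \eqref{tail} by the Markov inequality. Bounded $f$ in \eqref{conv} give uniform asymptotic normality, and $f(u)=|u|^p$, $p>0$, gives uniform convergence of moments.
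\end{rem}

\begin{rem}
The statement is somewhat stronger than the original. The bound \eqref{tail} does not appear in \cite{Ch}. Also, condition (a-3) of that paper postulates the existence of $I$ and the locally uniform convergence of $\E_{\theta_0}(\dot m_t^{\theta_0})^2$ to it, and neither has to be assumed here. The law $\nu$ is arbitrary and may have zero entries.
\end{rem}

\subsection{Earlier proofs versus the present one}
In discrete time, consistency of the MLE was proved by Leroux \cite{L} and asymptotic normality by Bickel, Ritov and Ryd\'en \cite{BRR}. See \cite{LM} for the approach through stability of the filter and its derivative, and \cite{DMOH} for consistency in general state spaces.

The proof in \cite{Ch} checks the hypotheses of a weak convergence theorem of Ibragimov and Khasminskii \cite{IH}. Most of the work goes into one of them, the decay of the Hellinger affinity. It is derived from a law of large numbers with sharp rates for moments of every order. That in turn requires the formulas of \cite{CvH} for the derivative of the filtering flow, decorrelation bounds for products of any length, and a combinatorial moment inequality.

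We know of no other proof of the full statement, but several later papers are close to parts of it. Khasminskii and Kutoyants \cite{KK} study a one-step estimator for two states, and bound the derivatives of the filter when switching is fast enough. Cohen and Fausti \cite{CF} simplify the stability and robustness theory of \cite{CvH}. They write the filter in logarithmic coordinates and prove pathwise contraction in the Hilbert metric, which Atar and Zeitouni \cite{AZ} had brought into filtering. Cheng \cite{Che} adapts this contraction to hidden switching diffusions. For coefficients with three derivatives in the parameter, that paper obtains bounds and forgetting for two derivatives of the filter, and local asymptotic normality. Our treatment of the filter takes its idea from \cite{CF}: Lemma \ref{lem-osc} is a linear version of their estimate, which we also apply to the derivatives.

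Such filter estimates do not by themselves control the tails of the MLE, and this is where the main simplification lies. For independent observations the affinity is multiplicative, a fact basic to \cite{IH}. For hidden chains the likelihood is submultiplicative, as was exploited in \cite{L}; inequalities of this kind are also used to study error exponents in testing two fixed hypotheses, see e.g.\ \cite{HMO}. We apply submultiplicativity to blocks whose length is proportional to $(\theta-\theta_0)^{-2}$. This gives a Gaussian bound on the affinity for near and distant alternatives at once, and the only ergodic input it needs is a variance estimate. The flow formulas, the higher order decorrelation bounds, the combinatorial inequality and the theorem from \cite{IH} are all dispensed with.

Section \ref{sec-prog} sets up the equations and describes the plan, which is carried out in Section \ref{sec-proof}. Section \ref{sec-ex} revisits the example of \cite{Ch}, and Section \ref{sec-dis} comments on the scope of the argument.

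\subsection*{Notations and conventions}
The star denotes transposition, $\one=(1,\dots,1)^*$, $H=\diag(h)$, and $\simplex$ is the closed simplex of probability vectors in $\Real^d$. For $y\in\Real^d$ we write $|y|$ for the Euclidean norm and
$$
[y]:=\max_i y^i-\min_i y^i
$$
for the oscillation. The norm of $L^p(\P_{\theta_0})$ is $\|\cdot\|_p$.

As usual, a $C^2$ function on $\bar\varTheta$ is the restriction of a $C^2$ function on a neighborhood. Multiplying $\log\lambda_{ij}$, $i\ne j$, by a smooth cutoff equal to one on $\bar\varTheta$, we extend the model to all $\theta\in\Real$ so that $\Lambda,\dot\Lambda,\ddot\Lambda$ are bounded and
$$
\lambda:=\inf_{\theta\in\Real}\min_{i\ne j}\lambda_{ij}(\theta)>0 .
$$
The MLE is still taken over $\bar\varTheta$. Positive constants $C,c$ may change from line to line. They never depend on time, on $\theta$, $\theta_0$ or on initial distributions; in Section \ref{sec-main} they may depend on $\K$.

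\section{The program}\label{sec-prog}

We use two classical facts from filtering (see \cite{LS}, \cite{EAM}). First, under $\P_{\theta_0}$ the innovation $\bar B_t=X_t-\int_0^tm^{\theta_0}_sds$ is an $\F^X_t$-Brownian motion. Second,
\begin{equation}\label{norm}
L_t(\theta)=\one^*\rho_t,\qquad \pi^\theta_t=\rho_t/L_t(\theta),
\end{equation}
where $\rho$ solves the Zakai equation
\begin{equation}\label{zakai}
d\rho_t=\Lambda^*(\theta)\rho_t\,dt+H\rho_t\,dX_t,\qquad\rho_0=\nu .
\end{equation}
When \eqref{zakai} is started from another point of $\simplex$, we take \eqref{norm} as the definition of $L$ and $\pi$. Since $dL_t=m_tL_t\,dX_t$, formula \eqref{lik} remains true.

The substitution $\rho^i_t=e^{h_iX_t-h_i^2t/2}\,r^i_t$ (see \cite{Cl}) turns \eqref{zakai} into a linear ordinary differential equation for $r$. Its matrix is continuous in $t$, is $C^2$ in $\theta$ and has positive off-diagonal entries. Hence, for every continuous path $X$, the vector $\rho_t$ has positive entries for $t>0$ and is $C^2$ in $\theta$, and \eqref{zakai} may be differentiated twice in $\theta$. In particular $d\dot L_t=(\dot m_tL_t+m_t\dot L_t)dX_t$, and the It\^o formula for $\dot L_t/L_t$ gives, a.s.\ for each $\theta$,
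\begin{equation}\label{score}
\partial_\theta\log L_T(\theta)=\int_0^T\dot m^\theta_t\,(dX_t-m^\theta_t\,dt).
\end{equation}

The proof is organized around the divided difference
$$
D^\theta_t:=\frac{m^\theta_t-m^{\theta_0}_t}{\theta-\theta_0},\qquad
D^{\theta_0}_t:=\dot m^{\theta_0}_t,\qquad
J_T(\theta):=\frac1T\int_0^T(D^\theta_t)^2dt,
$$
in terms of which \eqref{lik} reads
\begin{equation}\label{ratio}
\log\frac{L_T(\theta)}{L_T(\theta_0)}
=(\theta-\theta_0)\int_0^TD^\theta_t\,d\bar B_t-\frac12T(\theta-\theta_0)^2J_T(\theta).
\end{equation}
In Section \ref{sec-prel} we show that $J_T(\theta)$ obeys a weak law of large numbers, uniformly in the parameters. By \eqref{ratio}, the affinity between $\theta$ and $\theta_0$ is then small as soon as $T(\theta-\theta_0)^2$ is a large constant. In Section \ref{sec-main} submultiplicativity turns this into exponential decay, and \eqref{tail} follows. Finally, \eqref{conv} is obtained by linearizing \eqref{score}.

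\section{The proof}\label{sec-proof}

\subsection{Preliminary results}\label{sec-prel}
In this subsection only (a-1) is assumed, and $\theta,\theta_0$ range over $\Real$. Let $\Q$ be the closed convex set of $d\times d$ matrices with zero row sums such that $q_{ij}\ge0$ and $q_{ij}+q_{ji}\ge2\lambda$ for $i\ne j$.

\begin{lem}\label{lem-osc}
Let $y$ be a $C^1$ solution of $dy_t/dt=Q_ty_t+f_t$ on $[s,\infty)$, where $Q_t\in\Q$ and $f$ is continuous. Then
$$
[y_t]\le e^{-2\lambda(t-s)}[y_s]+\int_s^te^{-2\lambda(t-r)}[f_r]\,dr .
$$
\end{lem}

\begin{proof}
The function $[y_t]$ is locally Lipschitz. Fix a time $t>s$ at which it is differentiable, and choose $i\ne k$ with $y^i_t$ maximal and $y^k_t$ minimal. The function $y^i-y^k$ lies below $[y]$ and touches it at $t$, so their derivatives at $t$ agree. Therefore
$$
\frac{d[y_t]}{dt}=\sum_{j\ne i}q_{ij}(y^j_t-y^i_t)-\sum_{j\ne k}q_{kj}(y^j_t-y^k_t)+f^i_t-f^k_t
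\le-(q_{ik}+q_{ki})[y_t]+[f_t].
$$
Use $q_{ik}+q_{ki}\ge2\lambda$ and integrate.
\end{proof}

\begin{lem}\label{lem-filter}
Let $\pi$ and $\tilde\pi$ be the filters with parameter $\theta$, started from any two points of $\simplex$, and let $m=h^*\pi$. Whatever the law of $S_0$, for all $t\ge0$
$$
\E_{\theta_0}|\pi_t-\tilde\pi_t|\le Ce^{-2\lambda t},\qquad
\|\dot m_t\|_2+\|\ddot m_t\|_2\le C .
$$
\end{lem}

\begin{proof}
We say that a family of random variables has \emph{bounded moments} if for each $p<\infty$ it is bounded in $L^p$, uniformly in the parameters and the initial data. Sums and products preserve this property. Since $dX_t=h(S_t)dt+dB_t$, it holds for $\exp\int_s^t\beta_r\,dX_r$, $0\le t-s\le1$, whenever $\beta$ is adapted and $|\beta|\le C$.

\emph{Step 1: distance from the boundary.} We have $(\Lambda^*\rho_s)^i\ge\lambda L_s-C\rho^i_s$. Variation of constants in the $i$-th line of \eqref{zakai}, followed by \eqref{lik}, gives for $t\ge1$
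$$
\pi^i_t\ge c\int_{t-1}^te^{h_i(X_t-X_s)}\frac{L_s}{L_t}\,ds
\ge c\int_{t-1}^t\exp\Big\{\int_s^t(h_i-m_r)\,dX_r\Big\}ds .
$$
By the Jensen inequality for $z\mapsto z^{-p}$, the variables $1/\pi^i_t$, $t\ge1$, have bounded moments. Put $x^i_t:=\log\rho^i_t$. Then $R_t:=e^{[x_t]}\le\sum_i1/\pi^i_t$, $t\ge1$, has bounded moments too.

\emph{Step 2: $t\le1$.} The triple $(\rho,\dot\rho,\ddot\rho)$ solves a linear stochastic equation with bounded coefficients and bounded initial value. So it has bounded moments on $[0,1]$, and by \eqref{lik} so does $1/L_t$. The same follows for $\dot m_t$ and $\ddot m_t$, which are polynomials in these quantities. This proves the lemma for $t\le1$. Since $1/\rho^i_1=1/(L_1\pi^i_1)$, Step 1 shows that $\dot x_1$ and $\ddot x_1$ also have bounded moments.

\emph{Step 3: $t\ge1$.} In logarithmic coordinates the noise is additive:
$$
dx_t=F(x_t)\,dt+h\,dX_t,\qquad F^i(x):=\sum_j\lambda_{ji}e^{x^j-x^i}-\tfrac12h_i^2 .
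$$
The Jacobian $\nabla F(x)$ has zero row sums and off-diagonal entries $\lambda_{ji}e^{x^j-x^i}$. It belongs to $\Q$, because $e^z+e^{-z}\ge2$. The noise cancels from the difference of two solutions and from the derivatives in $\theta$:
$$
\frac{d(x_t-\tilde x_t)}{dt}=\bar Q_t(x_t-\tilde x_t),\quad
\frac{d\dot x_t}{dt}=\nabla F(x_t)\dot x_t+v_t,\quad
\frac{d\ddot x_t}{dt}=\nabla F(x_t)\ddot x_t+w_t .
$$
Here $\bar Q_t\in\Q$ is the average of $\nabla F$ over the segment from $\tilde x_t$ to $x_t$, and
$$
v^i=\sum_j\dot\lambda_{ji}e^{x^j-x^i},\qquad
w^i=\sum_j\big(\ddot\lambda_{ji}+2\dot\lambda_{ji}(\dot x^j-\dot x^i)+\lambda_{ji}(\dot x^j-\dot x^i)^2\big)e^{x^j-x^i}.
$$
Thus $[v_t]\le CR_t$ and $[w_t]\le CR_t(1+[\dot x_t])^2$. Apply Lemma \ref{lem-osc} with $s=1$ to the three equations in turn. The first gives $[x_t-\tilde x_t]\le e^{-2\lambda(t-1)}(R_1+\tilde R_1)$. By the Minkowski inequality, the second shows that $[\dot x_t]$, $t\ge1$, has bounded moments, and then the third shows the same for $[\ddot x_t]$.

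Finally, $\pi^i=e^{x^i}/\sum_je^{x^j}$. This function of $x$ has bounded first and second derivatives and does not change when a multiple of $\one$ is added to $x$. Hence
$$
|\pi_t-\tilde\pi_t|\le C[x_t-\tilde x_t],\qquad
|\dot m_t|\le C[\dot x_t],\qquad
|\ddot m_t|\le C\big([\ddot x_t]+[\dot x_t]^2\big),
$$
and the claims follow.
\end{proof}

The next lemma corresponds to the ergodicity lemma of \cite{Ch}. As there, we let the chain forget its initial state during one half of the time, and the filters forget theirs during the other half.

\begin{lem}\label{lem-erg}
Under $\P_{\theta_0}$ the process $Y=(\pi^{\theta_0},\pi^\theta)$ is Markov, with exactly one invariant law $\M$. The function $g$ is continuous on $\Real^2$, does not depend on $\nu$, and
\begin{equation}\label{var}
\Big\|\frac1T\int_0^T(m^\theta_t-m^{\theta_0}_t)^2dt-g(\theta_0,\theta)\Big\|_2\le\frac C{\sqrt T}.
\end{equation}
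\end{lem}

\begin{proof}
By \eqref{norm}, \eqref{zakai} and the It\^o formula, for $\eta\in\{\theta_0,\theta\}$
\begin{equation}\label{wonham}
d\pi^\eta_t=\Lambda^*(\eta)\pi^\eta_t\,dt+(H\pi^\eta_t-m^\eta_t\pi^\eta_t)\big(d\bar B_t+(m^{\theta_0}_t-m^\eta_t)dt\big).
\end{equation}
On the compact set $\simplex^2$ the coefficients are Lipschitz in the state and in the parameters. So $Y$ is a Feller Markov process and has an invariant law $\M$. Moreover, if $\mathcal P_t$ is its semigroup and $\phi$ is Lipschitz, then $\mathcal P_t\phi(y)$ is continuous in $(\theta_0,\theta)$.

To start $Y$ from $y=(\mu,\mu')$, give $S_0$ the law $\mu$ and run the two filters from $\mu$ and $\mu'$. Let $\tilde Y$ be obtained by restarting both filters at time $t$ from $\one/d$. Lemma \ref{lem-filter}, applied conditionally on the past of $(S,X)$ up to time $t$, yields
$$
|\mathcal P_{2t}\phi(y)-\E_{\theta_0}\phi(\tilde Y_{2t})|\le C_\phi e^{-2\lambda t}.
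$$
The variable $\tilde Y_{2t}$ is a function of the increments of $X$ on $[t,2t]$. Hence $\E_{\theta_0}\phi(\tilde Y_{2t})=\mu^*e^{t\Lambda(\theta_0)}z$, where the vector with entries $z^i=\E_{\theta_0}(\phi(\tilde Y_{2t})\,|\,S_t=a_i)$ does not depend on $y$. Since $\Lambda(\theta_0)\in\Q$, Lemma \ref{lem-osc} gives $[e^{t\Lambda(\theta_0)}z]\le2e^{-2\lambda t}\sup|\phi|$. Thus any two values of $\mathcal P_{2t}\phi$ differ by at most $C_\phi e^{-2\lambda t}$. Integrating one of them against $\M$ and replacing $2t$ by $t$, we get
\begin{equation}\label{mix}
\sup_y\Big|\mathcal P_t\phi(y)-\int\phi\,d\M\Big|\le C_\phi e^{-\lambda t}.
\end{equation}
In particular, $\M$ is unique.

Now take $\phi(\mu,\mu')=(h^*\mu'-h^*\mu)^2$. By \eqref{mix}, $g$ is a uniform limit of continuous functions of $(\theta_0,\theta)$ that do not involve $\nu$. For $\psi=\phi-g(\theta_0,\theta)$, the Markov property and \eqref{mix} give $|\E_{\theta_0}\psi(Y_s)\psi(Y_t)|\le Ce^{-\lambda|t-s|}$. Integration over $[0,T]^2$ proves \eqref{var}.
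\end{proof}

\begin{lem}\label{lem-lln}
The ratio $g(\theta_0,\theta)/(\theta-\theta_0)^2$ extends to a continuous function $G$ on $\Real^2$, and for all $\theta_0,\theta\in\Real$ and $T>0$
\begin{equation}\label{lln}
\E_{\theta_0}|J_T(\theta)-G(\theta_0,\theta)|\le CT^{-1/6}.
\end{equation}
In particular, $I(\theta_0)$ exists, equals $G(\theta_0,\theta_0)$ and is continuous.
\end{lem}

\begin{proof}
Since $D^\theta_t=\int_0^1\dot m_t^{\theta_0+s(\theta-\theta_0)}ds$, Lemma \ref{lem-filter} gives
\begin{equation}\label{lip}
\|D^\theta_t\|_2\le C,\qquad
\|D^\theta_t-D^\eta_t\|_2+\|\dot m^\theta_t-\dot m^\eta_t\|_2\le C|\theta-\eta| .
\end{equation}
Therefore $\|J_T(\theta)-J_T(\eta)\|_1\le C|\theta-\eta|$. For $\eta\ne\theta_0$, \eqref{var} gives
$$
\|J_T(\eta)-G(\theta_0,\eta)\|_1\le CT^{-1/2}(\eta-\theta_0)^{-2}.
$$
Letting $T\to\infty$, we see that $G(\theta_0,\cdot)$ is $C$-Lipschitz on $\Real\setminus\{\theta_0\}$, so it extends to $\Real$. The extension is continuous off the diagonal and uniformly Lipschitz in the second variable, hence continuous everywhere.

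Given $\theta$ and $\eps>0$, choose $\eta=\theta\pm\eps$ so that $|\eta-\theta_0|\ge\eps$. Passing from $\theta$ to $\eta$ bounds the left side of \eqref{lln} by $C(\eps+T^{-1/2}\eps^{-2})$. Take $\eps=T^{-1/6}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm}}\label{sec-main}
Fix a compact $\K\subset\varTheta$. By (a-2), (a-3) and the continuity of $g$, the function $G$ is positive on the compact set $\K\times\bar\varTheta$. As $G$ is continuous, there are $\kappa,\delta>0$ such that
\begin{equation}\label{pos}
G\ge2\kappa\quad\text{on }\K\times\varTheta_\delta,\qquad
\varTheta_\delta:=\{\theta\in\Real:\mathrm{dist}(\theta,\varTheta)\le\delta\}.
\end{equation}
From now on $\theta_0\in\K$. The following lemma is the main step.

\begin{lem}\label{lem-aff}
There is $A>0$, depending on $\K$ but not on $\theta_0$, such that
$$
\E_{\theta_0}\sqrt{L_T(\theta)/L_T(\theta_0)}\le Ce^{-T(\theta-\theta_0)^2/A},\qquad\theta\in\varTheta_\delta,\quad T>0 .
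$$
\end{lem}

\begin{proof}
We may assume $\theta\ne\theta_0$. Let $U^\theta_{s,t}$ be the fundamental matrix of \eqref{zakai} on $[s,t]$. Its entries are nonnegative, so their sum $N^\theta_{s,t}:=\one^*U^\theta_{s,t}\one$ satisfies
$$
L_t(\theta)=\one^*U^\theta_{0,t}\nu\le N^\theta_{0,t},\qquad
N^\theta_{0,s+t}\le N^\theta_{0,s}N^\theta_{s,s+t}.
$$
Let $\E^W$ denote expectation under the Wiener measure and put
$$
\alpha(t):=\E^W\sqrt{N^\theta_{0,t}N^{\theta_0}_{0,t}} .
$$
The quantity to be estimated equals $\E^W\sqrt{L_T(\theta)L_T(\theta_0)}$, which is at most $\alpha(T)$. The matrices $U_{s,s+t}$ are functions of the increments of $X$ on $[s,s+t]$, and under the Wiener measure the increments are stationary and independent. Hence
\begin{equation}\label{sub}
\alpha(s+t)\le\alpha(s)\alpha(t).
\end{equation}

Neither $\alpha$ nor the bounds \eqref{lln} and \eqref{pos} depend on $\nu$, so in estimating $\alpha$ we may take $\nu=\one/d$. Then $N^\theta_{0,t}/d=L_t(\theta)$ and
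$$
\alpha(t)/d=\E_{\theta_0}\sqrt{L_t(\theta)/L_t(\theta_0)}\le1 .
$$
Let $\tau:=A/(\theta-\theta_0)^2$, with $A$ still to be chosen. By \eqref{ratio},
$$
\sqrt{L_\tau(\theta)/L_\tau(\theta_0)}=\mathcal E_\tau\,e^{-AJ_\tau(\theta)/8},
$$
where $\mathcal E$ is the stochastic exponential of $\frac12(\theta-\theta_0)\int D^\theta d\bar B$, so that $\E_{\theta_0}\mathcal E_\tau\le1$. Use this identity on the event $\{J_\tau(\theta)\ge\kappa\}$ and the Cauchy--Schwarz inequality on its complement. In view of \eqref{lln} and \eqref{pos}, we obtain
$$
\alpha(\tau)/d\le e^{-A\kappa/8}+\P_{\theta_0}\big(J_\tau(\theta)<\kappa\big)^{1/2}
\le e^{-A\kappa/8}+C\tau^{-1/12}.
$$
Since $\tau\ge A/(\mathrm{diam}\,\varTheta_\delta)^2$, one large $A$ makes $\alpha(\tau)\le1/e$ for all the pairs $\theta_0,\theta$ under consideration. Now \eqref{sub} gives $\alpha(T)\le d\cdot e^{-\lfloor T/\tau\rfloor}$, which proves the lemma.
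\end{proof}

We pass to the local parameter $u\in\Real$ and write
$$
\theta_u:=\theta_0+\frac u{\sqrt T},\quad
Z(u):=\frac{L_T(\theta_u)}{L_T(\theta_0)},\quad
\ell(u):=\log Z(u),\quad
\hat u:=\sqrt T(\hat\theta_T-\theta_0).
$$

\begin{lem}\label{lem-tail}
The bound \eqref{tail} holds with $b=1/(4A)$.
\end{lem}

\begin{proof}
As $\varTheta$ is bounded, we may assume $T\ge\delta^{-2}$. Consider a unit interval that starts at $\hat u$ and points away from the origin. It lies in $\mathbb U:=\{u:\theta_u\in\varTheta_\delta\}$, and $u^2\ge\hat u^2$ on it. On a unit interval, a nonnegative $C^1$ function $\varphi$ is bounded by $\int(\varphi+|\varphi'|)$. We apply this to $\varphi=Z^{3/4}$. Since $Z(\hat u)\ge Z(0)=1$,
\begin{equation}\label{sob}
e^{b\hat u^2}\le\int_{\mathbb U}e^{bu^2}Z(u)^{3/4}\big(1+|\ell'(u)|\big)\,du .
\end{equation}
Write $Z^{3/4}=Z^{1/4}Z^{1/2}$. The Cauchy--Schwarz inequality and a change of measure give
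$$
\E_{\theta_0}Z(u)^{3/4}\big(1+|\ell'(u)|\big)
\le\Big(\E_{\theta_0}\sqrt{Z(u)}\Big)^{1/2}\Big(\E_{\theta_u}\big(1+|\ell'(u)|\big)^2\Big)^{1/2}.
$$
By Lemma \ref{lem-aff} the first factor is at most $Ce^{-2bu^2}$. Under $\P_{\theta_u}$ the integrator in \eqref{score} is a Brownian motion, so by Lemma \ref{lem-filter}
$$
\E_{\theta_u}\ell'(u)^2=\frac1T\int_0^T\E_{\theta_u}(\dot m^{\theta_u}_t)^2dt\le C .
$$
Taking expectations in \eqref{sob}, we find $\E_{\theta_0}e^{b\hat u^2}\le C\int_\Real e^{-bu^2}du$.
\end{proof}

\begin{lem}\label{lem-norm}
The convergence \eqref{conv} holds.
\end{lem}

\begin{proof}
Since $\K$ is compact and $\E f(\xi_{\theta_0})$ is continuous in $\theta_0$, it suffices to prove that $\E_{\theta_0}f(\hat u)\to\E f(\xi_{\theta_*})$ along any sequence of pairs $(T,\theta_0)$ with $T\to\infty$ and $\theta_0\to\theta_*\in\K$. All limits below are taken along such a sequence. Put
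$$
I:=I(\theta_*),\qquad\Delta:=\frac1{\sqrt T}\int_0^T\dot m^{\theta_0}_t\,d\bar B_t .
$$
The quadratic variation of this integral is $J_T(\theta_0)$, which tends to $I$ in $L^1$ by Lemma \ref{lem-lln}. It\^o integrals whose quadratic variations tend in probability to a constant $I$ converge in law to $N(0,I)$; this is the central limit theorem for stochastic integrals, see e.g.\ \cite{K}. So $\Delta/I$ converges in law to $\xi_{\theta_*}$.

By \eqref{score}, for each fixed $u$,
$$
\ell'(u)=\frac1{\sqrt T}\int_0^T\dot m^{\theta_u}_t\,d\bar B_t-\frac uT\int_0^T\dot m^{\theta_u}_tD^{\theta_u}_t\,dt .
$$
By \eqref{lip}, both $\dot m^{\theta_u}_t$ and $D^{\theta_u}_t$ are within $C|u|/\sqrt T$ of $\dot m^{\theta_0}_t$ in $L^2$. Hence
$$
\|\ell'(u)-\Delta+uJ_T(\theta_0)\|_1\le C(|u|+u^2)/\sqrt T .
$$
Let $q(u):=u\Delta-Iu^2/2$. For each $R>0$ it follows that
$$
\eps_R:=\sup_{|u|\le R}|\ell(u)-q(u)|\le\int_{-R}^R|\ell'(u)-\Delta+uI|\,du\longrightarrow0\quad\text{in }L^1 .
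$$

For large $T$ we have $\theta_u\in\varTheta$ whenever $|u|\le R$. So on the event $\{|\hat u|\le R,\ |\Delta/I|\le R\}$ we have $\ell(\hat u)\ge\ell(\Delta/I)$, and therefore
$$
\tfrac12I\,(\hat u-\Delta/I)^2=q(\Delta/I)-q(\hat u)\le2\eps_R .
$$
Both $\hat u$ and $\Delta/I$ are bounded in $L^2$, by Lemmas \ref{lem-tail} and \ref{lem-filter}, so this event has probability at least $1-C/R^2$. Thus $\hat u-\Delta/I\to0$ in probability, and $\hat u$ converges in law to $\xi_{\theta_*}$. By Lemma \ref{lem-tail} the variables $f(\hat u)$ are uniformly integrable, so their expectations converge. This proves the lemma and completes the proof of Theorem \ref{thm}.
\end{proof}

\section{An example}\label{sec-ex}

Conditions (a-2) and (a-3) together say that $G>0$ on $\varTheta\times\bar\varTheta$, so they can be checked by one computation. We illustrate this on the example of \cite{Ch}. The chain jumps between $0$ and $1$ at rate $\theta$ in each direction, $h(a)=a$, and $\bar\varTheta\subset(0,\infty)$. The idea, used in \cite{Ch} for the derivative $\dot m$, is that a linear equation with a nonvanishing forcing term cannot have a small solution.

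Fix $\theta\ne\theta_0$ in $\bar\varTheta$, and write $D=D^\theta$ and $z=1-2m^{\theta_0}\in[-1,1]$. From \eqref{wonham},
\begin{align*}
dz_t&=-2\theta_0z_t\,dt-\tfrac12(1-z_t^2)\,d\bar B_t,\\
dD_t&=z_t\,dt-\big(2\theta+m^\theta_t(1-m^\theta_t)\big)D_t\,dt+(1-m^\theta_t-m^{\theta_0}_t)D_t\,d\bar B_t .
\end{align*}
The It\^o formula then gives
\begin{align*}
\frac d{dt}\E_{\theta_0}z_t^2&\ge\tfrac14-\big(4\theta_0+\tfrac12\big)\E_{\theta_0}z_t^2,\\
\frac d{dt}\E_{\theta_0}z_tD_t&\ge\E_{\theta_0}z_t^2-(2\theta_0+2\theta+1)\E_{\theta_0}|D_t| .
\end{align*}
Average both inequalities over $[0,T]$ and let $T\to\infty$. The left sides vanish in the limit, because $z$ and $D$ are bounded. The average of $\E_{\theta_0}|D_t|$ is at most $(\E_{\theta_0}J_T(\theta))^{1/2}$, so \eqref{lln} yields
$$
\sqrt{G(\theta_0,\theta)}\ge\frac1{(16\theta_0+2)(2\theta_0+2\theta+1)} .
$$
By continuity the bound holds for $\theta=\theta_0$ as well, and Theorem \ref{thm} applies.

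\section{A discussion}\label{sec-dis}

Positivity of all the rates is needed for the filter estimates of Section \ref{sec-prel}. Lemma \ref{lem-aff} uses much less: that \eqref{zakai} is linear and preserves nonnegative vectors, and that $\P_{\theta_0}(J_T(\theta)<\kappa)\to0$ uniformly, at any speed.

Lemma \ref{lem-tail} follows the principle of \cite{IH} that a bound on the affinity and a bound on the increments of the likelihood together control the tails of the MLE. It implements this principle by a Sobolev inequality, a familiar device for likelihood fields (see e.g.\ \cite{Y}). This step and the bound on $\eps_R$ use that the parameter is scalar, as it is in the theorem of \cite{Ch}. They also remove the obstacle to a direct expansion noted in that paper, namely that $\hat\theta_T$ is not adapted: stochastic integrals are evaluated only at deterministic parameter values, and suprema are bounded by ordinary integrals in $u$.

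\end{document}
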